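\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\br}{\mathbb{B}}
\newcommand{\Mob}{\widetilde{\mathbf{M\ddot{o}b}}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
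\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ws}{\mathrm{W}^*}

\title[Spin, conjugates and topology from fusion and braiding]{The braided tensor category of a conformal net determines its spins, conjugates and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary conformal net, rational or not, we recover the Fell topology, the conjugation and the conformal spins of its representations from the bare braided $\Ws$-tensor category that they form. Every faithful $\Ws$-tensor functor between the representation categories of two conformal nets is continuous. If it is braided, it also preserves conjugates and $e^{-2\pi iL_0}$. For the second statement we introduce an equation between morphisms which replaces the conjugate equations at infinite index and assigns a statistics phase to every representation. We prove that this phase is the conformal spin, which removes the finite index hypothesis from the spin and statistics theorem of Guido and Longo. As applications, we confirm the conjectured balance on the twisted representations of the Heisenberg net, and we show that the braided reverse of its category of representations is not realized by any conformal net.
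\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Non-rational conformal nets}
The representations of a conformal net $\A$ form a braided $\Ws$-tensor category $\Rep(\A)$ \cite{FRS92, GF93, Gui21a}. For a completely rational net its dualizable objects form a modular tensor category \cite{KLM01}, and the abstract category knows a great deal: duals are singled out by the conjugate equations, and conformal weights modulo $1$ can be computed from the braiding.

Away from rationality, irreducible representations come in continuous families, they can have infinite index \cite{Fre94, Car03, LX04}, and the product of two of them can be a direct integral. Mar\'in-Salvador has computed such a category in full \cite{MS26d}. He identifies the twisted and untwisted representations of the Heisenberg net $\Heis$ with a continuous Tambara--Yamagami category, and deduces the braided category $\Rep(\Heis^{\Z/2})$.

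In this setting $\Rep(\A)$ carries three further structures, each defined in terms of the net: the Fell topology, the conjugation $H\mapsto\bar H$ coming from PCT symmetry, and the balance $\theta=e^{-2\pi iL_0}$ \cite{MS26a}. It is natural to ask whether they are really additional data. For the topology, this is a form of the question, left open in \cite{MS25, MS26d}, of whether $\Ws$-tensor functors between continuous tensor categories are continuous; automatic continuity was proved in \cite{MS25} for Tambara--Yamagami categories. For the balance, the question is already open for $\Heis^{\Z/2}$, whose braided category admits two candidates \cite[Conj.~5.8 and 6.2]{MS26d}. We show that, for every conformal net, none of the three is additional data.

\subsection*{Spin and statistics}
An irreducible representation $H$ of finite index has a \emph{statistics phase}, obtained by closing one strand of the braiding of $H$ with itself \cite{DHR74, FRS92}. The conformal spin and statistics theorem of Guido and Longo \cite{GL96} says that this phase is $\theta_H$. At infinite index there is no coevaluation with which to close the strand, so the statistics phase is not even defined. A substitute, under the name of a unitary balance, is anticipated in \cite[Sec.~5.2]{MS26d}. It is expected there to depend on an involutive structure, which would itself have to be supplied by the net.

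The substitute we propose uses only the tensor product, the braiding $\br$ and adjoints. The idea is that emitting a charge $H$ is the same as absorbing its conjugate. This makes sense even if the pair cannot be created from the vacuum. Given morphisms $g_1,g_2:X\to H\boxtimes Y$, we define their \emph{exchange morphism}
\[
e(g_1,g_2):\ X\boxtimes Y\xrightarrow{\ (\br_{Y,H}^{-1}\circ g_1)\boxtimes \id\ }Y\boxtimes H\boxtimes Y\xrightarrow{\ \id\boxtimes g_2^*\ }Y\boxtimes X.
\]

\begin{definition*}
Let $H$ and $H'$ be objects of a braided $\Ws$-tensor category, and let $\kappa\in\End(H)$ be unitary. A \emph{solution of the exchange equation} for $(H,H',\kappa)$ consists of objects $X,Y$ and two families of morphisms $g_\alpha:X\to H\boxtimes Y$ and $g'_\alpha:Y\to H'\boxtimes X$, with the same index set, such that
\begin{equation}\label{eq:exchange}
e(g'_\alpha,g'_\beta)=e\big(g_\alpha,(\kappa\boxtimes\id)g_\beta\big)^*\qquad\text{for all }\alpha,\beta.
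\end{equation}
The solution is \emph{nondegenerate} if no nonzero projection $p\in\End(H)$ satisfies $(p\boxtimes\id)g_\alpha=0$ for all $\alpha$, and likewise for $H'$ and the $g'_\alpha$.
\end{definition*}

If $H$ and $H'$ are simple, any pair of nonzero morphisms with $e(g',g')=\kappa\, e(g,g)^*$ is a nondegenerate solution. If $H$ is simple and dualizable, we may take $X=H$, $Y$ the unit, $g=\id$ and $g'$ the standard coevaluation. Then $e(g,g)=\id$, and $\kappa=e(g',g')$ is the usual statistics phase.

\subsection*{Main results}
None of the following statements assumes rationality, strong additivity or finite index.

\begin{maintheorem}\label{thm:A}
Let $H$ and $H'$ be nonzero representations of a conformal net $\A$, and let $\kappa\in\End(H)$ be unitary. The exchange equation for $(H,H',\kappa)$ has a nondegenerate solution in $\Rep(\A)$ if and only if
\[
H'\cong\bar H\qquad\text{and}\qquad\kappa=e^{-2\pi iL_0}.
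\]
\end{maintheorem}

Thus every representation has a conjugate and a statistics phase defined in categorical terms, and its statistics phase is its conformal spin.

\begin{maintheorem}\label{thm:B}
Let $\A$ and $\B$ be conformal nets and let $\Phi:\Rep(\A)\to\Rep(\B)$ be a faithful $\Ws$-tensor functor.
\begin{enumerate}
\item The functor $\Phi$ is continuous for the Fell topologies. In particular, a $\Ws$-tensor equivalence induces a homeomorphism between the spaces of irreducible sectors.
\item If $\Phi$ is braided, then $\Phi(\bar H)\cong\overline{\Phi(H)}$ and $\Phi(\theta_H)=\theta_{\Phi(H)}$ for every $H\in\Rep(\A)$.
\end{enumerate}
\end{maintheorem}

The Fell topology is made precise in Definition \ref{def:Fell}. Corollary \ref{cor:crossed} extends the statement on spins to representations twisted by a finite group. In Section \ref{sec:Heis} we solve the exchange equation in the Tambara--Yamagami category, which proves the two conjectures on the balance in \cite{MS26d}. We also show there that the reverse of $\Rep(\Heis)$ is not the category of representations of any conformal net.

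The uniqueness half of Theorem \ref{thm:A} rests on Borchers' theorem \cite{Bor92}, as do the modular approaches to spin and statistics at finite index \cite{GL96, Jor96, Gui21b}; see also \cite{MNO26} for nets of standard subspaces. In \cite{Gui21b} the Tomita operator of a representation is built from its coevaluation, and our observation is that any solution of \eqref{eq:exchange} can play this role. The existence half, and the continuity of $\Phi$, use a representation $\Lambda$ with $H\boxtimes\Lambda\cong\Lambda$ for all $H\neq0$. It is modelled on the annulus sector \cite{KLM01, BDH15}, a version of which for arbitrary nets is the closed string space of \cite{Gui26}. Absorbing solitons of finite index nets appear in \cite{Hen17}. The use of absorption to recover a topology goes back to Tatsuuma's duality theorem for locally compact groups \cite{Tat67}.

\subsection*{Outlook}
Theorem \ref{thm:B} concerns the Fell topology only. We do not construct the $\mathrm{C}^*$-algebras and correspondences conjectured in \cite{MS26d}, and our results do not depend on their existence. The next invariant one would like to extract from the braided category is the central charge modulo $8$. We do not know how to do this.

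\section{Preliminaries}

Hilbert spaces are separable and inner products are linear in the first variable. A $\Ws$-tensor functor is a normal $*$-functor with a unitary tensor structure. We suppress associators and tensorators from the notation.

\subsection{Conformal nets and their representations}\label{sec:nets}
We use the definitions and conventions of \cite[Sec.~2.3]{MS26d}. In particular, a conformal net $\A$ is diffeomorphism covariant, with vacuum space $H_0$ and vacuum vector $\Omega$. We exclude the trivial net $H_0=\mathbb{C}$.

An \emph{interval} is an open interval $I=(a,b)\subset\R$ of length less than $2\pi$, and $\A(I)=\A(a,b)$ is the algebra of its image in $S^1$ under $t\mapsto e^{it}$. When only algebras are involved we do not distinguish $I$ from its image. We set $I'=(b,a+2\pi)$, and write $I<J$ if $J\subset I'$. Let $I_-=(-\pi,0)$ and $I_+=(0,\pi)$. The universal cover $\Mob$ of the M\"obius group acts transitively on intervals, and the stabilizer of $I_-$ is its dilation subgroup. We write $\varphi^r(t)=-\varphi(-t)$ for $\varphi\in\Mob$.

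We will use the following standard properties \cite{BGL93, GF93, FJ96, MTW18}.
\begin{itemize}
\item Each $\A(I)$ is a type III factor with commutant $\A(I')$, and $\Omega$ is cyclic and separating for it.
\item Additivity: $\A(I)$ is generated by the algebras of any cover of $I$ by subintervals.
\item The split property: if $I$ and $J$ have disjoint closures in $S^1$, multiplication gives an isomorphism $\A(I)\mathbin{\bar\otimes}\A(J)\cong\A(I)\vee\A(J)$.
\item The Bisognano--Wichmann property: the modular group of $(\A(I_-),\Omega)$ is $U(\delta_t)$, for a parametrization $\delta_t$ of the dilations of $I_-$. The modular conjugation $\Theta_0$ satisfies $\Theta_0U(\varphi)\Theta_0=U(\varphi^r)$, and $j:=\Ad\Theta_0$ maps $\A(I)$ onto $\A(-I)$.
\end{itemize}

We usually omit the symbol $\pi$ for the action on a representation $(H,\pi)$. Every representation carries a positive energy representation $U$ of $\Mob$ implementing covariance. Moreover $U(\varphi)=\pi(v_1)\cdots\pi(v_k)$ for local unitaries $v_i$ that depend only on $\varphi$; see \cite{Wei06} and \cite[Sec.~1]{Gui21b}. In particular, morphisms commute with $U$. On every representation we set
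\[
\Delta^{it}=U(\delta_t),\qquad\rho=e^{\pi iL_0},\qquad\theta=\rho^{-2},
\]
so that $\rho\Delta\rho^{-1}=\Delta^{-1}$.

The \emph{conjugate} $\bar H$ of $H$ is the conjugate Hilbert space, with canonical antiunitary $C:H\to\bar H$, on which $x$ acts by $C\pi(j(x))C^*$. Its M\"obius action is $CU(\varphi^r)C^*$. Indeed, two implementations of covariance inside the von Neumann algebra generated by a representation differ by a homomorphism into its centre, and $\Mob$ is perfect.

\subsection{Fusion operators}
A vector $\xi\in H$ is \emph{$I$-bounded} if $\xi=Z(\xi,I)\Omega$ for a bounded, necessarily unique, $\A(I')$-linear map $Z(\xi,I):H_0\to H$. These vectors form a dense subspace $H(I)$. For $x\in\A(I)$ we write $\xi\cdot x:=Z(\xi,I)x\Omega$. Gui associates to every $\xi\in H(I)$ and every representation $K$ bounded $\A(I')$-linear operators
\[
L(\xi,I):K\to H\boxtimes K,\qquad R(\xi,I):K\to K\boxtimes H,
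\]
depending linearly on $\xi$. We drop $I$ when it is clear. The following properties are in \cite[Sec.~2 and 3]{Gui21a} and \cite[Sec.~2]{Gui21b}. To match \cite{MS26d}, we have reversed the order of the tensor factors used there.
\begin{enumerate}
\item[(F1)] The operators $L(\xi,I)$ and $R(\xi,I)$ do not change when $I$ is enlarged, and they equal $Z(\xi,I)$ when $K=H_0$. The ranges of the $L(\xi,I)$, for $\xi\in H(I)$, span a dense subspace. For morphisms $F$ and $F'$ we have $(F\boxtimes F')L(\xi)=L(F\xi)F'$. The same holds for $R$.
\item[(F2)] For $x,y\in\A(I)$ we have $L(x\xi\cdot y)=xL(\xi)y$. The operator $L(\xi_1)^*L(\xi_2)$ is the action of $Z(\xi_1)^*Z(\xi_2)\in\A(I)$. The same holds for $R$.
\item[(F3)] If $I<J$, then $R(\eta,J)$ commutes with $L(\xi,I)$ and with $L(\xi,I)^*$. In particular, $L(\xi,I)Z(\eta,J)=R(\eta,J)Z(\xi,I)$ and $L(\xi,I)\eta=R(\eta,J)\xi$.
\item[(F4)] $\br_{H,K}L(\xi,I)=R(\xi,I)$.
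\item[(F5)] $U(\varphi)L(\xi,I)U(\varphi)^*=L(U(\varphi)\xi,\varphi I)$ for $\varphi\in\Mob$. The same holds for $R$.
\end{enumerate}
We call $\xi\in H(I)$ \emph{unitary} if $Z(\xi,I)$ is unitary. Then $H(I)=\xi\cdot\A(I)$, so $L(\xi)$ and $R(\xi)$ are unitary by (F1) and (F2). Since $\A(I')$ is a type III factor, unitary vectors exist whenever $H\neq0$.

Both main theorems use the following computation of matrix elements. For morphisms $f:X\to Y\boxtimes H$ and $g:X\to H\boxtimes Y$, set
\[
w(f,g):=(\id_Y\boxtimes g^*)(f\boxtimes\id_Y):X\boxtimes Y\to Y\boxtimes X.
\]
Thus $e(g_1,g_2)=w(\br^{-1}g_1,g_2)$.

\begin{lemma}\label{lem:matrix}
Let $I_1<I_2$, and let $\xi_i\in X(I_i)$ and $\eta_i\in Y(I_i)$ for $i=1,2$. As operators on $H_0$,
\[
\big(L(\eta_1)Z(\xi_2)\big)^*\,w(f,g)\,\big(L(\xi_1)Z(\eta_2)\big)=\big(R(\eta_2)^*gZ(\xi_2)\big)^*\big(L(\eta_1)^*fZ(\xi_1)\big).
\]
If $f=\br^{-1}g_1$, the last factor is $R(\eta_1)^*g_1Z(\xi_1)$.
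\end{lemma}
\begin{proof}
Replace $L(\xi_1)Z(\eta_2)$ by $R(\eta_2)Z(\xi_1)$. By (F1), the left-hand side becomes
\[
Z(\xi_2)^*g^*L(\eta_1)^*R(\eta_2)fZ(\xi_1).
\]
Now commute the two middle operators by (F3). The last claim is (F4).
\end{proof}

\subsection{Tomita operators of a representation}
The adjoint of a conjugate-linear operator $S$ is defined by $\langle Su,v\rangle=\langle S^*v,u\rangle$. We need Borchers' theorem and its converse in the following form.

\begin{lemma}\label{lem:Borchers}
Let $H$ and $H'$ carry positive energy representations $U$ and $U'$ of $\Mob$. Let $S=\Theta D^{1/2}$ be the polar decomposition of a closed, injective, conjugate-linear operator from $H$ to $H'$ with dense domain and dense range. Suppose that
\begin{equation}\label{eq:isotony}
U'(\varphi)SU(\varphi)^*\subset S\qquad\text{whenever }\varphi I_-\subset I_-.
\end{equation}
Then $\Theta U(\varphi)=U'(\varphi^r)\Theta$ for all $\varphi$, and $D^{it}\Delta^{-it}$ commutes with $U$. Conversely, if an antiunitary $\Theta$ satisfies $\Theta U(\varphi)=U'(\varphi^r)\Theta$ for all $\varphi$, then $\Theta\Delta^{1/2}$ satisfies \eqref{eq:isotony}.
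\end{lemma}
\begin{proof}
Let $N$ be a standard subspace with modular data $(J_N,\Delta_N)$, and let $V(s)=e^{isP}$ with $\pm P\geq0$. Then $V(s)N\subset N$ for all $s\geq0$ if and only if
\[
\Delta_N^{it}V(s)\Delta_N^{-it}=V(e^{\mp2\pi t}s)\quad\text{and}\quad J_NV(s)J_N=V(-s)
\]
for all $s$ and $t$; see \cite{Bor92, BGL02, Lon08}. We apply this to the graph $N\subset H\oplus H'$ of $S$, whose Tomita operator has off-diagonal entries $S$ and $S^{-1}$. For $V$ we take the two parabolic subgroups fixing an endpoint of $I_-$, oriented so that they shrink $I_-$ for $s\geq0$. The displayed relations then say that $\Delta_N^{it}$ acts on these subgroups as conjugation by $\delta_t$, and that $J_N$ acts as $\varphi\mapsto\varphi^r$; the signs are the same as in the vacuum representation. The two subgroups generate $\Mob$, which gives the first claim. Their positive halves and the dilations generate the semigroup in \eqref{eq:isotony}, which gives the converse.
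\end{proof}

Let $H$ be a representation. Following the modular localization of \cite{BGL02}, we define closed operators from $H$ to $\bar H$ by
\[
S_{I_-}=C\Delta^{1/2},\qquad S_{\varphi I_-}=U(\varphi)S_{I_-}U(\varphi)^*.
\]
They are well defined because $\delta_t^r=\delta_t$. By Lemma \ref{lem:Borchers}, $I\subset J$ implies $S_I\subset S_J$. Since $S_{I_+}=C\rho^{-1}\Delta^{1/2}\rho^{-1}=C\theta\Delta^{-1/2}$ and $S_{I_-}^*=\Delta^{1/2}C^*$, covariance gives
\begin{equation}\label{eq:duality}
S_I^*=\theta S_{I'}^{-1},\qquad\text{so that}\qquad\langle S_Iu,S_{I'}v\rangle=\langle\theta v,u\rangle.
\end{equation}

Let $f_n(t)=\sqrt{n/\pi}\,e^{-nt^2}$. If $v\in H(I_\pm)$, the vectors $v_n=\int f_n(t)\Delta^{it}v\,dt$ converge to $v$ and are entire for $\Delta$. By (F5), $z\mapsto Z(\Delta^{iz}v_n,I_\pm)$ is an entire operator-valued function, bounded on horizontal strips, and $\|Z(v_n,I_\pm)\|\leq\|Z(v,I_\pm)\|$. We refer to this operation as \emph{smoothing}.

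\begin{lemma}\label{lem:module}
If $\zeta\in H(I_-)\cap\dom\Delta^{1/2}$ and $x\in\A(I_-)$, then $\zeta\cdot x\in\dom\Delta^{1/2}$ and
\[
\Delta^{1/2}(\zeta\cdot x)=j(x^*)\Delta^{1/2}\zeta.
\]
Consequently $S_I(\zeta\cdot x)=x^*S_I\zeta$ for every interval $I$, every $\zeta\in H(I)\cap\dom S_I$ and every $x\in\A(I)$.
\end{lemma}
\begin{proof}
Let $\zeta_n$ be the smoothings of $\zeta$. The function $t\mapsto\Delta^{it}(\zeta_n\cdot x)=Z(\Delta^{it}\zeta_n)\Delta^{it}x\Omega$ extends to a bounded continuous function on the strip $-\frac12\leq\operatorname{Im}t\leq0$, holomorphic in the interior. Its value at $-i/2$ is $Z(\Delta^{1/2}\zeta_n)j(x^*)\Omega=j(x^*)\Delta^{1/2}\zeta_n$. Let $n\to\infty$ and use that $\Delta^{1/2}$ is closed. The last statement follows from the definition of $\bar H$ and covariance.
\end{proof}

Let $H(I)^\sharp$ be the space of all $\zeta\in H(I)\cap\dom S_I$ such that $S_I\zeta\in\bar H(I)$. It is large even when $H$ has infinite index.

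\begin{lemma}\label{lem:dense}
The space $H(I)^\sharp$ is a core for $S_I$. Every $Z(v,I)$ with $v\in H(I)$ is the strong limit of a sequence $Z(\zeta_n,I)$ with $\zeta_n\in H(I)^\sharp$. Every $Z(v,I)$ with $v\in\bar H(I)$ is the strong limit of a sequence $Z(S_I\zeta_n,I)$ with $\zeta_n\in H(I)^\sharp$.
\end{lemma}
\begin{proof}
We may assume that $I=I_-$. Let $\mathcal D$ be the space of $\Delta$-entire vectors $u$ such that $\Delta^zu\in H(I_-)\cap H(I_+)$ for all $z$. For $u\in H(I_+)$ we have $Z(Cu,I_-)=CZ(u,I_+)\Theta_0$, so $C$ maps $H(I_+)$ onto $\bar H(I_-)$. Hence $\mathcal D\subset H(I_-)^\sharp$ and $S_{I_-}\mathcal D=C\mathcal D$.

It suffices to show that every $v\in H(I_\pm)$ is a limit of vectors $u\in\mathcal D$ with $\|Z(u,I_\pm)\|\leq\|Z(v,I_\pm)\|$. Indeed, the corresponding operators then converge strongly, and $\mathcal D$ is a core because it is dense and invariant under $\Delta^{it}$.

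By symmetry we take $v\in H(I_-)$. Let $\omega$ be the vacuum state of $M=\A(I_-)$, and let $\psi=\omega+\langle\,\cdot\,v,v\rangle$. Let $\Psi\in H_0$ represent $\psi$ in the natural cone, and let $c_t=(D\omega:D\psi)_t\in M$ be the Connes cocycle. The function $t\mapsto c_t\Psi$ extends to the strip $-\frac12\leq\operatorname{Im}t\leq0$, with value $\Theta_0c_t^*\Theta_0\Omega$ at $t-i/2$; see \cite[Ch.~VIII and IX]{Tak03}. Set $x_n=\int f_n(t)c_t\,dt$. Then $\|x_n\|\leq1$ and $x_n\to1$ strongly. Shifting the contour gives $x_n\Psi=y_n\Omega$ with $y_n\in M'$. For $a\in M$ we obtain
\[
\|ax_nv\|\leq\|ax_n\Psi\|\leq\|y_n\|\,\|a\Omega\|,
\]
so $x_nv\in H(I_+)$. Also $Z(x_nv,I_-)=x_nZ(v,I_-)$ and $x_nv\to v$. The smoothings of the vectors $x_nv$ lie in $\mathcal D$ and have the required properties.
\end{proof}

\section{An absorbing representation}\label{sec:absorbing}

In this section we construct a representation $\Lambda$, together with explicit morphisms $\Lambda\to H\boxtimes\Lambda$ for every $H$; see Proposition \ref{prop:absorb}. We will define $\Lambda$ on two intervals that cover the circle, so we start with a gluing lemma.

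\subsection{Gluing representations}
The next statement is essentially \cite[Lem.~1.9]{BDH15}. We include the proof because nets are assumed to be strongly additive there, and because we need formula \eqref{eq:glue}.

\begin{lemma}\label{lem:glue}
Let $O_1$ and $O_2$ be intervals covering $S^1$, and let $\pi_i$ be normal representations of $\A(O_i)$ on the same Hilbert space. Suppose that they agree on $\A(K)$ whenever $K\subset O_1\cap O_2$, and that $\pi_1(\A(K_1))$ commutes with $\pi_2(\A(K_2))$ whenever $K_i\subset O_i$ are disjoint. Then they extend uniquely to a representation $\pi$ of $\A$. For every $I$ there are unitaries $v_1,\dots,v_k\in\A(O_1)\cup\A(O_2)$, independent of $\pi_1$ and $\pi_2$, such that
\begin{equation}\label{eq:glue}
\pi_I=\Ad\big(\pi(v_k)\cdots\pi(v_1)\big)^*\circ\pi_1\circ\Ad(v_k\cdots v_1).
\end{equation}
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ so that every interval of length less than $2\varepsilon$ lies in $O_1$ or in $O_2$. Call an interval small if its length is less than $\varepsilon$. Then $\pi$ is unambiguously defined on the algebras of small intervals. If $x\in\A(K)$ and $v\in\A(K_1)$ is unitary, with $K$ and $K_1$ small and $vxv^*$ again localized in a small interval, then
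\[
\pi(v)\pi(x)\pi(v)^*=\pi(vxv^*).
\]
Indeed, both sides equal $\pi(x)$ if $K$ and $K_1$ are disjoint, and otherwise $K\cup K_1$ lies in one of the $O_i$.

Given $I$, choose a diffeomorphism mapping $I$ into $O_1$ and factor it as $\psi_k\cdots\psi_1$, with each $\psi_i$ supported in a small interval. A unitary $v_i$ implementing $\psi_i$ belongs to the algebra of that interval, by Haag duality. Define $\pi_I$ by \eqref{eq:glue}. If $K\subset I$ is so short that $K$ and all the $\psi_i\cdots\psi_1K$ are small, the previous paragraph gives $\pi_I=\pi$ on $\A(K)$. By additivity, the $\pi_I$ are compatible with inclusions, extend $\pi_1$ and $\pi_2$, and are unique.
\end{proof}

\subsection{The construction}
Fix real numbers $a_0<a_1<\dots<a_5<a_0+2\pi$, and set
\[
J=(a_0,a_3),\qquad J_0=(a_1,a_2)\subset J,\qquad J_1=(a_4,a_5)\subset J'.
\]
This notation is in force until the end of Section \ref{sec:spin}. For an interval $K=(c,d)$ with $J_0\subset K\subset J$, let
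\[
M(K):=\big(\A(d,a_4)\vee\A(a_5,c+2\pi)\big)'\subset B(H_0).
\]
Then $\A(K)\subset M(K)\subset M(J)$. For any representation $H$, the algebra $M(K)$ contains the operators $Z(\nu,K)^*Z(\zeta,J_1)$ with $\nu\in H(K)$ and $\zeta\in H(J_1)$.

\begin{lemma}\label{lem:gamma}
There is a normal unital $*$-homomorphism $\gamma:M(J)\to\A(J)$ which is the identity on $\A(a_0,a_1)$ and on $\A(a_2,a_3)$, and which satisfies $\gamma(M(K))\subset\A(K)$ whenever $J_0\subset K\subset J$.
\end{lemma}
\begin{proof}
By the split property, $\A(a_2,a_4)\vee\A(a_5,a_1+2\pi)$ is a tensor product, and in particular a type III factor. Hence there is a unitary $W:H_0\to H_0\otimes H_0$ with $WxyW^*=x\otimes y$ for $x\in\A(a_2,a_4)$ and $y\in\A(a_5,a_1+2\pi)$. Taking commutants, for $K=(c,d)$ we find
\[
WM(K)W^*=\A(a_4-2\pi,d)\mathbin{\bar\otimes}\A(c,a_5).
\]
Pick $a_1<b_-<b_+<a_2$. Choose a diffeomorphism of $S^1$ which is the identity on $(a_2,a_3)$ and maps $(a_4-2\pi,a_2)$ onto $(b_+,a_2)$. Choose another which is the identity on $(a_0,a_1)$ and maps $(a_1,a_5)$ onto $(a_1,b_-)$. Let $u_+$ and $u_-$ be unitaries implementing them. The intervals $(b_+,a_3)$ and $(a_0,b_-)$ have disjoint closures, so by the split property
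\[
\gamma\big(W^*(x\otimes y)W\big):=(u_+xu_+^*)(u_-yu_-^*)
\]
defines a normal homomorphism on $M(J)$. It maps $M(K)$ onto $\A(b_+,d)\vee\A(c,b_-)\subset\A(K)$. If $x\in\A(a_2,a_3)$, then $WxW^*=x\otimes1$ and $u_+$ commutes with $x$, so $\gamma(x)=x$. The same argument applies to $\A(a_0,a_1)$.
\end{proof}

Let $\A(J)$ act on $H_0$ through $\gamma$, and let $\A(J_0')$ act through the vacuum representation. These actions agree on both components of the overlap of $J$ and $J_0'$. Let $K_1\subset J$ and $K_2\subset J_0'$ be disjoint. If $K_1$ does not meet $J_0$, then $\gamma$ is the identity on $\A(K_1)$. If it does, then $\gamma(\A(K_1))\subset\A(K_1\cup J_0)$. In both cases $\gamma(\A(K_1))$ commutes with $\A(K_2)$. Lemma \ref{lem:glue} therefore yields a nonzero representation of $\A$, which we denote by $\Lambda$.

\begin{proposition}\label{prop:absorb}
Let $H\neq0$ be a representation. For every $\zeta\in H(J_1)$ there is a unique morphism $g_\zeta:\Lambda\to H\boxtimes\Lambda$ such that
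\begin{equation}\label{eq:gzeta}
L(\nu,J)^*g_\zeta=\gamma\big(Z(\nu,J)^*Z(\zeta,J_1)\big)\qquad\text{for all }\nu\in H(J).
\end{equation}
If $\zeta$ is unitary, so is $g_\zeta$. In particular $H\boxtimes\Lambda\cong\Lambda$.
\end{proposition}
\begin{proof}
Choose a unitary vector $\nu_0\in H(J_0)$. Since $L(\nu_0)$ is unitary, we must set
\[
g_\zeta=L(\nu_0)\,\gamma\big(Z(\nu_0)^*Z(\zeta)\big),
\]
and this is unitary if $\zeta$ is. Every $\nu\in H(J)$ has the form $\nu_0\cdot y$ with $y\in\A(J)$. Then $Z(\nu)=Z(\nu_0)y$, and $L(\nu)=L(\nu_0)\gamma(y)$ on $\Lambda$ by (F2). This gives \eqref{eq:gzeta}.

The operator $\gamma(Z(\nu_0)^*Z(\zeta))$ lies in $\A(J_0)$ by Lemma \ref{lem:gamma}, and $L(\nu_0)$ is $\A(J_0')$-linear. Hence $g_\zeta$ is $\A(J_0')$-linear. For $x\in\A(J)$ we have $xZ(\zeta)=Z(\zeta)x$, so
\[
L(\nu)^*xg_\zeta=L(x^*\nu)^*g_\zeta=\gamma\big(Z(\nu)^*Z(\zeta)x\big)=L(\nu)^*g_\zeta\gamma(x).
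\]
Hence $g_\zeta$ is also $\A(J)$-linear. The intervals $J$ and $J_0'$ cover the circle, so $g_\zeta$ is a morphism by additivity.
\end{proof}

\section{Tensor functors are continuous}\label{sec:continuity}

A representation looks like the vacuum on each of two intervals covering the circle, and so it is described by a single transition unitary. Lemma \ref{lem:matrix} identifies this unitary with an endomorphism of $\Lambda\boxtimes\Lambda$. Convergence of representations thereby becomes strong convergence in one fixed von Neumann algebra, which any normal functor preserves. This is how we prove the first part of Theorem \ref{thm:B}.

\subsection{The Fell topology}

\begin{definition}\label{def:Fell}
Let $\pi_n$ and $\pi$ be representations of $\A$ on the same infinite-dimensional Hilbert space. We say that $\pi_n\to\pi$ if, for every interval $I$ and every vector $v$, the functionals $\langle\pi_n(\cdot)v,v\rangle$ converge in norm to $\langle\pi(\cdot)v,v\rangle$ on $\A(I)$. This defines a metrizable topology. The \emph{Fell topology} is the quotient topology on the set of isomorphism classes of nonzero representations. We write $H_n\to H$ if $\pi_n\to\pi$ for some unitary identifications of the underlying Hilbert spaces.
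\end{definition}

If $\pi_n\to\pi$, then $\pi_n(x)\to\pi(x)$ strongly for every local operator $x$, because weak convergence holds for both $x$ and $x^*x$.

\begin{remark}
As in \cite[App.~C]{KLM01}, one can regard representations of $\A$ as certain representations of a separable $\mathrm{C}^*$-algebra, generated by the compact operators of countably many intermediate type I factors. Definition \ref{def:Fell} is pointwise strong convergence on that algebra. The reason is that density matrices which converge weak$^*$ to a density matrix also converge in trace norm.
\end{remark}

\begin{lemma}\label{lem:charts}
Suppose that $\pi_n\to\pi$, write $H_n$ and $H$ for these representations, and let $\zeta\in H(I)$ be unitary. There are unitary vectors $\zeta_n\in H_n(I)$ with $Z(\zeta_n,I)\to Z(\zeta,I)$ strongly.
\end{lemma}
\begin{proof}
The functionals $\langle\pi_n(\cdot)\zeta,\zeta\rangle$ on $M=\A(I')$ converge in norm to the vacuum state. By the Powers--St{\o}rmer inequality, their representatives $\Omega_n$ in the natural cone converge to $\Omega$. The map $x\Omega_n\mapsto\pi_n(x)\zeta$ defines an $M$-linear partial isometry $H_0\to H_n$. Restrict it to a proper subprojection of its initial projection in $M'$, chosen to almost fix $\Omega_n$. The restriction has nonzero kernel and cokernel, which are isomorphic because $M$ is a type III factor, so it extends to an $M$-linear unitary $u_n$. We can arrange that $\|u_n\Omega_n-\zeta\|<1/n$. Then $\zeta_n:=u_n\Omega\to\zeta$, and $u_nx\Omega=\pi_n(x)\zeta_n\to\pi(x)\zeta=Z(\zeta)x\Omega$ for all $x\in M$.
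\end{proof}

\subsection{Automatic continuity}

\begin{theorem}\label{thm:continuity}
Let $\Phi:\Rep(\A)\to\Rep(\B)$ be a faithful $\Ws$-tensor functor. If $H_n\to H_\infty$, then $\Phi(H_n)\to\Phi(H_\infty)$. Hence $\Phi$ is continuous for the Fell topologies.
\end{theorem}
\begin{proof}
Let $n$ range over $\mathbb N\cup\{\infty\}$, and identify the Hilbert spaces of the $H_n$ as in Definition \ref{def:Fell}. We say that a family of unitaries converges if it converges strongly to its member at $\infty$. This property passes to products and adjoints.

By Lemma \ref{lem:charts}, there are unitary vectors $\zeta_n\in H_n(J_1)$ and $\nu_n\in H_n(J)$ such that $Z(\zeta_n)$ and $Z(\nu_n)$ converge. Consider the unitary morphisms
\[
g_n:=g_{\zeta_n}:\Lambda\to H_n\boxtimes\Lambda,\qquad f_n:=\br^{-1}g_n:\Lambda\to\Lambda\boxtimes H_n,\qquad w_n:=w(f_n,g_n)\in\End(\Lambda\boxtimes\Lambda).
\]
We first show that $w_n$ converges. Let $I\subset J'$ and let $\xi\in\Lambda(I)$ be unitary. By (F3) and \eqref{eq:gzeta},
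\[
g_n^*R(\xi,I)=g_n^*L(\nu_n,J)Z(\xi)Z(\nu_n)^*=\gamma\big(Z(\zeta_n)^*Z(\nu_n)\big)Z(\xi)Z(\nu_n)^*,
\]
which converges because $\gamma$ is normal. Now fix $I_1<I_2$ inside $J'$ with disjoint closures, and apply Lemma \ref{lem:matrix} with unitary vectors $\xi_i=\eta_i\in\Lambda(I_i)$. The right-hand side converges, and the left-hand side is $w_n$ conjugated by a fixed unitary. So $w_n$ converges.

Set $Y=\Phi(\Lambda)$, which is nonzero. Since $\Phi$ is normal, the unitaries
\[
\Phi(w_n)=w\big(\Phi(f_n),\Phi(g_n)\big)\in\End(Y\boxtimes Y)
\]
converge. Choose unitary vectors $\eta_i\in Y(I_i)$ for the net $\B$, and define unitaries from the vacuum space of $\B$ to $\Phi(H_n)$ by
\[
P_n=L(\eta_1)^*\Phi(f_n)Z(\eta_1),\qquad Q_n=R(\eta_2)^*\Phi(g_n)Z(\eta_2).
\]
The first is $\B(I_1')$-linear and the second is $\B(I_2')$-linear. By Lemma \ref{lem:matrix} applied to $\B$, the unitary $V_n=Q_n^*P_n$ is $\Phi(w_n)$ conjugated by a fixed unitary, so it converges.

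Use $P_n$ to transport $\Phi(H_n)$ to the vacuum space of $\B$. There $x\in\B(I_1')$ acts as $x$, and $x\in\B(I_2')$ acts as $V_n^*xV_n$. The intervals $I_1'$ and $I_2'$ cover the circle. By \eqref{eq:glue}, the action of any $\B(I)$ is therefore a fixed representation conjugated by a convergent family of unitaries. Hence $\Phi(H_n)\to\Phi(H_\infty)$. The last statement follows because the Fell topology is a quotient of a metrizable topology.
\end{proof}

\section{Spin and statistics at infinite index}\label{sec:spin}

We now prove Theorem \ref{thm:A}. We first translate the exchange equation into an identity between inner products of localized vectors. Proposition \ref{prop:unique} shows that this identity forces $H'\cong\bar H$ and $\kappa=\theta$. Proposition \ref{prop:exist} shows that the morphisms $g_\zeta$ of Section \ref{sec:absorbing} satisfy it.

Let $g_\alpha:X\to H\boxtimes Y$ and $g'_\alpha:Y\to H'\boxtimes X$ be families of morphisms. An \emph{$I$-pair} is a pair of vectors $(T,T')\in H\oplus H'$ of the form
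\[
T=R(\eta,I)^*g_\alpha\xi,\qquad T'=R(\xi,I)^*g'_\alpha\eta,
\]
for some index $\alpha$, some $\xi\in X(I)$ and some $\eta\in Y(I)$. The vector $T$ is $I$-bounded, with $Z(T)=R(\eta)^*g_\alpha Z(\xi)$. If $I\subset K$, every $I$-pair is a $K$-pair, and $U(\varphi)$ maps $I$-pairs onto $\varphi I$-pairs.

\begin{lemma}\label{lem:pairs}
The families $(g_\alpha)$ and $(g'_\alpha)$ solve the exchange equation for $(H,H',\kappa)$ if and only if
\begin{equation}\label{eq:twopoint}
\langle T_1',T_2'\rangle=\langle\kappa T_2,T_1\rangle
\end{equation}
for every $I_-$-pair $(T_1,T_1')$ and every $I_+$-pair $(T_2,T_2')$.
\end{lemma}
\begin{proof}
Let the two pairs come from $(\alpha,\xi_1,\eta_1)$ and $(\beta,\xi_2,\eta_2)$. Taking vacuum expectation values in Lemma \ref{lem:matrix}, we get
\begin{align*}
\big\langle e(g'_\alpha,g'_\beta)L(\eta_1)\xi_2,\,L(\xi_1)\eta_2\big\rangle&=\langle T_1',T_2'\rangle,\\
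\big\langle e(g_\alpha,(\kappa\boxtimes\id)g_\beta)L(\xi_1)\eta_2,\,L(\eta_1)\xi_2\big\rangle&=\langle T_1,\kappa T_2\rangle.
\end{align*}
The vectors $L(\xi_1)\eta_2$ and $L(\eta_1)\xi_2$ are total in $X\boxtimes Y$ and $Y\boxtimes X$ respectively, so the claim follows.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If the exchange equation for $(H,H',\kappa)$ has a nondegenerate solution in $\Rep(\A)$, then $\kappa=\theta_H$ and $H'\cong\bar H$.
\end{proposition}
\begin{proof}
\emph{Step 1: the vectors $T$ are total.} Let $H_I\subset H$ be the closed span of the first components of all $I$-pairs. Let $V(s)$ be the action of a parabolic subgroup which fixes an endpoint of $I$ and shrinks $I$ for $s\geq0$. Then $V(s)H_I\subset H_I$ for $s\geq0$. For $u\in H_I$ and $v\perp H_I$, positivity of the energy makes $\langle V(s)u,v\rangle$ the boundary value of a bounded holomorphic function on a half-plane. It vanishes on a half-line, hence everywhere.

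So $H_I$ is invariant under both parabolic subgroups, and thus under $\Mob$. It is therefore independent of $I$. Being invariant under $\A(I)$ for every $I$, by (F2), it is a subrepresentation. Let $p\in\End(H)$ project onto its orthogonal complement. Then $R(\eta)^*(p\boxtimes\id)g_\alpha\xi=pT=0$ for all $\xi$ and $\eta$, so $(p\boxtimes\id)g_\alpha=0$ for all $\alpha$. By nondegeneracy, $H_I=H$. In the same way, the vectors $T'$ are total in $H'$.

\emph{Step 2: a Tomita operator.} Let $\Gamma_\pm\subset H\oplus H'$ be the closure of the set of finite sums of $I_\pm$-pairs. It is stable under $(u,u')\mapsto(zu,\bar zu')$ for $z\in\mathbb C$. Equation \eqref{eq:twopoint} extends to $\Gamma_-\times\Gamma_+$. By Step 1, if one component of an element of $\Gamma_-$ vanishes, then so does the other. Hence $\Gamma_-$ is the graph of a closed, injective, conjugate-linear operator $S$ with dense domain and range. By covariance, $\Gamma_+$ is the graph of $S_+=\rho S\rho^{-1}$. Equation \eqref{eq:twopoint} becomes
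\[
S^*S_+v=\kappa v\qquad\text{for all }v\in\dom S_+.
\]

\emph{Step 3: the phase.} The operator $S=\Theta D^{1/2}$ satisfies \eqref{eq:isotony}. By Lemma \ref{lem:Borchers}, $\rho\Theta=\Theta\rho^{-1}$, and $z(t):=D^{it}\Delta^{-it}$ commutes with $U$. In particular $z(t)$ is a one-parameter group commuting with $\Delta$ and $\rho$. Set $D_+=\rho D\rho^{-1}$. Then
\[
D^{it}=z(t)\Delta^{it},\qquad D_+^{it}=z(t)\Delta^{-it},
\]
so $D$, $D_+$ and $\theta$ commute strongly. We have $S_+=\Theta\theta D_+^{1/2}$ and $S^*=D^{1/2}\Theta^*$. Step 2 gives
\[
D^{1/2}D_+^{1/2}v=\theta^{-1}\kappa v\qquad\text{for all }v\in\dom D_+^{1/2}.
\]
The operator on the left is positive. So the unitary $\theta^{-1}\kappa$ is positive, that is, $\kappa=\theta$. It also follows that $D_+=D^{-1}$. Hence $z(2t)=1$ for all $t$, and $D=\Delta$.

\emph{Step 4: the conjugate.} Let $(T,T')$ be an $I_-$-pair and let $x\in\A(I_-)$. Replacing $\xi$ by $\xi\cdot x$ and using (F2), we see that $(T\cdot x,x^*T')$ is again an $I_-$-pair. As $S=\Theta\Delta^{1/2}$, Lemma \ref{lem:module} gives
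\[
x^*T'=\Theta\Delta^{1/2}(T\cdot x)=\Theta j(x^*)\Theta^*T'.
\]
The vectors $T'$ are total, so the unitary $\Theta C^*:\bar H\to H'$ is $\A(I_-)$-linear. It commutes with $\Mob$ by Lemma \ref{lem:Borchers}, and is therefore an isomorphism of representations.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Let $H\neq0$ be a representation. For $\zeta\in H(J_1)^\sharp$, write $\bar\zeta=S_{J_1}\zeta$. The families
\[
g_\zeta:\Lambda\to H\boxtimes\Lambda,\qquad g'_\zeta:=g_{\bar\zeta}:\Lambda\to\bar H\boxtimes\Lambda,\qquad\zeta\in H(J_1)^\sharp,
\]
solve the exchange equation for $(H,\bar H,\theta_H)$. The ranges of the $g_\zeta$ span a dense subspace of $H\boxtimes\Lambda$, and those of the $g'_\zeta$ span a dense subspace of $\bar H\boxtimes\Lambda$.
\end{proposition}
\begin{proof}
Let $\nu\in H(J)^\sharp$ and $\bar\nu=S_J\nu$. We claim that, as operators on $H_0$,
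\begin{equation}\label{eq:crossing}
Z(\bar\zeta,J_1)^*Z(\bar\nu,J)=Z(\nu,J)^*\,\theta\,Z(\zeta,J_1).
\end{equation}
Both sides commute with $\A(a_3,a_4)$, for which $\Omega$ is cyclic, so it is enough to compare them on $\Omega$. Since $J_1\subset J'$, we have $\bar\zeta=S_{J'}\zeta$. For $x\in\A(J)$, Lemma \ref{lem:module} and \eqref{eq:duality} give
\[
\langle Z(\bar\zeta)^*\bar\nu,x\Omega\rangle=\langle x^*\bar\nu,\bar\zeta\rangle=\langle S_J(\nu\cdot x),S_{J'}\zeta\rangle=\langle\theta\zeta,\nu\cdot x\rangle=\langle Z(\nu)^*\theta\zeta,x\Omega\rangle.
\]
This proves \eqref{eq:crossing}. Applying $\gamma$ to it and using \eqref{eq:gzeta}, we obtain
\[
g_\zeta'^{\,*}\,L(\bar\nu,J)=L(\nu,J)^*(\theta\boxtimes\id)g_\zeta.
\]

Let $(T,T')$ be the $J'$-pair given by $\zeta$ and by $\xi,\eta\in\Lambda(J')$. By (F3),
\[
\langle\theta T,\nu\rangle=\big\langle(\theta\boxtimes\id)g_\zeta\xi,\,L(\nu,J)\eta\big\rangle=\big\langle L(\bar\nu,J)\xi,\,g'_\zeta\eta\big\rangle=\big\langle R(\xi,J')\bar\nu,\,g'_\zeta\eta\big\rangle=\langle S_J\nu,T'\rangle.
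\]
The vectors $\nu$ form a core for $S_J$ by Lemma \ref{lem:dense}, so $S_J^*T'=\theta T$. By \eqref{eq:duality}, this means that $T'=S_{J'}T$. By covariance, $T'=S_IT$ for every interval $I$ and every $I$-pair. Now \eqref{eq:duality} for $I=I_-$ is exactly \eqref{eq:twopoint} with $\kappa=\theta$, and Lemma \ref{lem:pairs} gives the exchange equation.

Finally, let $\zeta_\infty\in H(J_1)$ be unitary. By Lemma \ref{lem:dense} there are $\zeta_n\in H(J_1)^\sharp$ with $Z(\zeta_n)\to Z(\zeta_\infty)$ strongly. By \eqref{eq:gzeta} with $\nu$ unitary, $g_{\zeta_n}$ converges strongly to the unitary $g_{\zeta_\infty}$. So the ranges of the $g_\zeta$ span a dense subspace. The last statement of Lemma \ref{lem:dense} gives the same for the $g'_\zeta$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
One implication is Proposition \ref{prop:unique}. For the other, it remains to check that the solution in Proposition \ref{prop:exist} is nondegenerate. If $(p\boxtimes\id)g_\zeta=0$ for all $\zeta$, then $p\boxtimes\id_\Lambda=0$ by the density of the ranges. Composing with $R(\eta)$ for a unitary vector $\eta$ of $\Lambda$ gives $p=0$. The same argument applies to $\bar H$.
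\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first part is Theorem \ref{thm:continuity}. If $\Phi$ is braided, it maps the solution in Proposition \ref{prop:exist} to a solution for $(\Phi(H),\Phi(\bar H),\Phi(\theta_H))$ in $\Rep(\B)$. The density of the ranges says that the range projections of each family have supremum $1$, and a normal functor preserves this. Since $\Phi(\Lambda)\neq0$, the new solution is nondegenerate by the previous proof. Apply Proposition \ref{prop:unique} to $\B$.
\end{proof}

For a group $G$ acting on $\A$, let $\Rep^G(\A)$ denote the $G$-crossed balanced $\Ws$-tensor category of twisted representations \cite{MS26b}. If $G$ is finite and acts faithfully, then by \cite[Thm.~4.19]{MS26c} there is an equivalence of balanced $\Ws$-tensor categories
\begin{equation}\label{eq:orbifold}
\Rep^G(\A)^G\cong\Rep(\A^G).
\end{equation}

\begin{corollary}\label{cor:crossed}
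Let a finite group $G$ act faithfully on conformal nets $\A$ and $\B$. Every $G$-crossed braided $\Ws$-tensor equivalence $\Rep^G(\A)\cong\Rep^G(\B)$ preserves the $G$-crossed balances.
\end{corollary}
\begin{proof}
Transporting the crossed balance of $\B$ gives a second crossed balance $\theta'$ on $\Rep^G(\A)$. By \eqref{eq:orbifold} and Theorem \ref{thm:B}, $\theta$ and $\theta'$ induce the same balance on the equivariantization. Let $H$ be $g$-twisted, and let $u$ be the canonical equivariant structure on the direct sum of the $G$-translates of $H$. On the summand $H$, the two balances of this object are $u_g\circ\theta_H$ and $u_g\circ\theta'_H$. Hence $\theta_H=\theta'_H$.
\end{proof}

\section{Applications to the Heisenberg conformal net}\label{sec:Heis}

\subsection{The balance of the twisted representation}
By \cite[Thm.~5.6]{MS26d}, $\Rep^{\Z/2}(\Heis)$ is equivalent to the $\Z/2$-crossed braided category $\TY(\R,\chi_-,+1)$, where $\chi_\pm(x,y)=e^{\pm ixy}$. Its neutral component is the category $\Hilb\,\R$ of $\R$-graded Hilbert spaces, and its twisted component has one simple object $\tau$. Let $X=\tau\otimes\tau=L^2(\R)$, so that $X\otimes\tau=\tau\otimes X=L^2(\R)\cdot\tau$. We need the following part of the structure.
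\begin{itemize}
\item The associator $\alpha_{\tau,\tau,\tau}$ has integral kernel $(2\pi)^{-1/2}e^{ixy}$, and $\alpha_{X,\tau,X}$ is multiplication by $e^{-ixy}$.
\item The braiding $\beta_{\tau,\tau}$ is multiplication by $e^{\pi i/8}e^{-ix^2/2}$, and $\beta_{X,\tau}$ is multiplication by $e^{ix^2/2}$.
\item The $\Z/2$-action fixes $\tau$, and its only non-trivial structure map is $f(x)\mapsto f(-x)$ on $\tau\otimes\tau$.
\end{itemize}
There are two crossed balances, distinguished by $\theta_\tau=\pm e^{-\pi i/8}$ \cite[Prop.~5.4]{MS26d}.

\begin{corollary}
The crossed balance $e^{-2\pi iL_0}$ of $\Rep^{\Z/2}(\Heis)$ is the one with $\theta_\tau=e^{-\pi i/8}$. Hence Conjectures 5.8 and 6.2 of \cite{MS26d} hold.
\end{corollary}
\begin{proof}
We work in the equivariantization, which is $\Rep(\Heis^{\Z/2})$ by \eqref{eq:orbifold}. The simple object $\tau_+=(\tau,\id)$ has balance $\theta_\tau$. Take $H=H'=Y=\tau_+$ and $X=\tau_+\otimes\tau_+$, and let $u(x)=e^{-x^2}$. Let $g:X\to\tau_+\otimes\tau_+$ be multiplication by $u$, and let $g':\tau_+\to\tau_+\otimes X$ be given by the vector $(2\pi)^{-1/4}u\in L^2(\R)$. Both are equivariant because $u$ is even. Inserting the braidings and associators above into the definition of $e$, we find
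\begin{align*}
\big(e(g,g)f\big)(y)&=\frac{e^{-\pi i/8}}{\sqrt{2\pi}}\int u(y)\,e^{ixy}\,e^{ix^2/2}\,u(x)f(x)\,dx,\\
\big(e(g',g')f\big)(x)&=\frac{1}{\sqrt{2\pi}}\int u(x)\,e^{-ix^2/2}\,e^{-ixy}\,u(y)f(y)\,dy.
\end{align*}
So $e(g',g')=e^{-\pi i/8}\,e(g,g)^*$. Since $g$ and $g'$ are nonzero, Theorem \ref{thm:A} gives $\theta_{\tau_+}=e^{-\pi i/8}$.
\end{proof}

\subsection{A category that no conformal net realizes}
Every unitary modular tensor category, and in particular the reverse of any such category, is expected to come from a conformal net. Automatic continuity and positivity of the energy show that the analogous expectation is false for continuous tensor categories.

\begin{corollary}
Equip $\Hilb\,\R$ with the braiding given by $\chi_+$, which is the reverse of that of $\Rep(\Heis)$. There is no faithful braided $\Ws$-tensor functor from this category to $\Rep(\B)$, for any conformal net $\B$. In particular, the $\Z/2$-crossed braided categories $\TY(\R,\chi_+,\pm1)$ are not of the form $\Rep^{\Z/2}(\B)$.
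\end{corollary}
\begin{proof}
Suppose that $\Phi$ is such a functor. As a $\Ws$-tensor category, $\Hilb\,\R$ is $\Rep(\Heis)$, and the simple object $\mathbb C_x$ of degree $x$ corresponds to the representation with charge proportional to $x$ \cite[Thm.~5.7]{MS26d}. On each interval, this representation is the vacuum conjugated by a Weyl operator $W(xF)$, for a loop $F$ independent of $x$ \cite[Sec.~3.1]{MS26d}. Hence $\mathbb C_{1/n}\to\mathbb C_0$. By Theorem \ref{thm:continuity}, $K_n=\Phi(\mathbb C_{1/n})$ converges to the vacuum representation of $\B$.

The object $K_n$ is invertible with self-braiding $e^{i/n^2}$, so $e^{-2\pi iL_0}=e^{i/n^2}$ on $K_n$ by Theorem \ref{thm:A}. As $L_0\geq0$, this forces $L_0\geq1-\frac{1}{2\pi}$ on $K_n$. On the other hand, each $e^{itL_0}$ is a fixed product of local unitaries, see Section \ref{sec:nets}. So the rotation groups of the $K_n$ converge strongly to that of the vacuum, and the spectral measures of $L_0$ converge weakly. This contradicts $L_0\Omega=0$.

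The last statement follows because the neutral component of $\TY(\R,\chi_+,\pm1)$ is $\Hilb\,\R$ with braiding $\chi_+$ \cite[Prop.~5.3]{MS26d}.
\end{proof}

\end{document}
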